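\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}

\title[Unknown medium and unknown random source]{Simultaneous determination of the medium and the random source for fractional and attenuated Helmholtz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35R11, 35R60, 58J50.}
\keywords{fractional Helmholtz equation, inverse random source problem, passive imaging, anisotropic medium, white noise}

\begin{document}

\begin{abstract}
We study the inverse random source problem when the medium is also unknown and the source is hidden inside it. The medium is an arbitrary three-dimensional Riemannian manifold which is Euclidean outside a compact set. For the fractional Helmholtz equation driven by white noise, we prove that the correlations at a single frequency on any exterior open set determine the manifold and its metric up to isometry, the potential, the variance of the source, the fractional order, and the frequency. No convexity or nontrapping condition is imposed, and the source may be confined to an arbitrarily small ball. A single realization distinguishes any two models when the noise is real. For circular complex noise this holds exactly when the order is at most $3/4$. For the classical Helmholtz equation with attenuation, we prove that the correlations on any frequency interval determine the medium, even if the spatial covariance and the power spectrum of the noise are unknown. This fails without attenuation.
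\end{abstract}

\maketitle

\section{Introduction}

Passive imaging recovers a medium from waves excited by uncontrolled random sources. The data are the correlations of the field at pairs of receivers, and the method is widely used in seismology and helioseismology \cite{AHN2,GP}. Its basic difficulty is that the correlations depend on the sources as well as on the medium, and the sources are rarely known. An error in the assumed source distribution can be mistaken for a change in the medium \cite{Fichtner}. It is therefore a basic question whether the correlations determine both.

We study this question for a general anisotropic medium. Fix $r>0$ and put
\[
E=\{x\in\R^3:|x|>r\},\qquad \Gamma=\partial E.
\]
Let $(M,g)$ be a smooth connected Riemannian manifold of the form $M=K\cup E$, where $K=M\setminus E$ is a compact manifold with boundary $\Gamma$ and $g$ is Euclidean in a neighborhood of $\overline E$. The topology of $K$ is arbitrary. Our main model is the stochastic fractional Helmholtz equation
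\begin{equation}\label{fhelm}
(-\Delta_g)^\alpha u+Vu-k^{2\alpha}u=\sigma\dot W\quad\text{in }M
\end{equation}
with the outgoing radiation condition. Here $0<\alpha<1$, $k>0$, and $\dot W$ is spatial white noise. The functions $V$ and $\sigma\not\equiv0$ are real, smooth, and supported in the interior of $K$. The receivers occupy a nonempty open set $U\Subset E$, so that neither the source nor the inhomogeneity is accessible. We also consider the classical equation with attenuation,
\begin{equation}\label{ahelm}
-\Delta_gu+Vu-k^2nu-ik\gamma u=f\quad\text{in }M,
\end{equation}
where $n=1$ and $\gamma=\gamma_0>0$ in $E$, and the random source $f$ in $K$ need not be white.

Inverse random source problems have mostly been studied in a known medium; see \cite{BCL,LW} for classical waves and \cite{LL} for the fractional equation. Qiu, Xu and Zhao \cite{QXZ} considered \eqref{fhelm} in Euclidean space with $V=0$. They proved that exterior correlations at one frequency determine $\sigma^2$, and they obtained increasing stability from multifrequency data. In \cite{QXZ2} they proved single-frequency stability for a known potential. The works \cite{CL,LLM} recover a source together with a potential, but use controlled inputs to find the potential.

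The known uniqueness theorems for a medium from noise correlations rely on information about the sources or on access to them. Agaltsov, Hohage and Novikov \cite{AHN1,AHN2} start from the imaginary part of the Green function, which the correlations provide under an equipartition hypothesis. Helin, Lassas, Oksanen and Saksala \cite{HLOS} determine a nontrapping metric from time-domain correlations when the white noise is active on the observation set. Very recently, M\"uller and Hohage \cite{MH} recovered a scalar potential from covariance data on two surfaces, under a nondegeneracy condition on exterior sources. With controlled inputs, fractional equations are known to determine a potential \cite{GSU}, a metric \cite{FGKRSU,FGKU}, and both at once on closed manifolds \cite{FKU1,FKU2}. In our problem no input is controlled and all sources lie inside the unknown region.

Our main result is Theorem \ref{thm:main}. It states that either of the correlations
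\[
\mathbb E[u(x)u(z)],\qquad \mathbb E[u(x)\overline{u(z)}],\qquad x,z\in U,
\]
at a single frequency determines every quantity in \eqref{fhelm}: the numbers $\alpha$ and $k$, the manifold $(M,g)$ up to an isometry fixing $E$, the potential $V$, and the variance $\sigma^2$. The proof does not attempt to retrieve the Green function. Nonlocality allows us to split the observed field into its spectral components for $-\Delta_g$. Each component solves a homogeneous local equation on all of $M$, so its Cauchy data belong to the unknown medium whatever the source is. The key step is that a source in any open set excites a complete family of such solutions, even after scattering by the unknown potential. This gives the Dirichlet-to-Neumann map at all energies, and hence the geometry by the theorem of Belishev and Kurylev \cite{BK}. The splitting uses the heat semigroup argument of \cite{FGKU,FKU1,GU}.

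We next ask what one realization can reveal. Theorem \ref{thm:single} shows that, for real noise, any two inequivalent models give mutually singular laws of $u|_U$. For circular complex noise, which describes one frequency of a source that is stationary in time, the same is true if and only if $\alpha\le3/4$. Above this threshold only the potential can escape detection. The threshold is the one above which \cite{QXZ} constructs a continuous solution. It is analogous to the dimension threshold for Mat\'ern fields in spatial statistics \cite{Anderes,BoK}.

For $\alpha=1$ the single-frequency theorem is false. Theorem \ref{thm:damped} shows, however, that for \eqref{ahelm} the correlations on any frequency interval determine the Dirichlet-to-Neumann map of the medium at all frequencies. The power spectrum and the spatial covariance of the noise may both be unknown. Here the homogeneous solutions come from the jump of the correlations across a branch cut created by the attenuation. Proposition \ref{prop:sharp} shows that, without attenuation, the same class of sources gives no information at all about the metric.

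Section \ref{dp} sets up the direct problem and the unique continuation results. Section \ref{ip} treats the fractional equation and Section \ref{sec:damped} the attenuated equation. Two auxiliary lemmas are proved in the Appendix.

\section{Direct problem}\label{dp}

We write $L=-\Delta_g$ for the self-adjoint Laplacian on $L^2(M)$. All integrals are taken with respect to the Riemannian volume. The bilinear pairing is denoted by $\langle\cdot,\cdot\rangle$ and the inner product by $(\cdot,\cdot)$. For an operator $A$, we write $A'$ for its transpose and $\overline A$ for its complex conjugate, and we call $A$ symmetric if $A'=A$. Functions in $L^2(K)$ are extended by zero.

\subsection{Green operator and correlation data}

We recall some standard facts from scattering theory; see \cite[Chapter 4]{DZ} and \cite{CK}. The operator $L$ has no eigenvalues. For real $\lambda\ne0$ and compactly supported $F$, the equation $(L-\lambda^2)v=F$ has a unique solution $v=R(\lambda)F$ with $\partial_{|x|}v-i\lambda v=o(|x|^{-1})$. This solution has the form
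\[
v(x)=c(x/|x|)\frac{e^{i\lambda|x|}}{|x|}+O(|x|^{-2}).
\]
By Rellich's lemma, a solution of the Helmholtz equation in $E$ of this form vanishes in $E$ if its far field $c$ is zero. The operator $R(\lambda):H^s_{\rm comp}\to H^{s+2}_{\rm loc}$ is symmetric and real analytic in $\lambda$, and $R(-\lambda)=\overline{R(\lambda)}$. Put
\[
\Pi(\lambda)=R(\lambda)-R(-\lambda).
\]
Then $(L-\lambda^2)\Pi(\lambda)F=0$ in $M$. Stone's formula reads
\begin{equation}\label{stone}
\psi(L)F=\frac1{\pi i}\int_0^\infty\psi(\lambda^2)\,\Pi(\lambda)F\,\lambda\,d\lambda,\qquad \psi\in C_c((0,\infty)).
\end{equation}

The fractional power formula \cite[(5.28)]{MS}, used also in \cite{QXZ}, gives for $s\ge0$
\[
\frac1{s^\alpha-k^{2\alpha}}=\frac a{s-k^2}+J(s),\qquad
a=\frac{k^{2-2\alpha}}\alpha,\qquad J(s)=\int_0^\infty\frac{\mu(t)}{s+t^2}\,dt,
\]
where
\begin{equation}\label{mu}
\mu(t)=\frac{2\sin(\pi\alpha)}\pi\,
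\frac{t^{2\alpha+1}}{t^{4\alpha}-2k^{2\alpha}t^{2\alpha}\cos(\pi\alpha)+k^{4\alpha}}.
\end{equation}
Note that $t^{-2}\mu(t)$ is integrable and $0<J(s)\le C(1+s)^{-\alpha}$. The outgoing inverse of $L^\alpha-k^{2\alpha}$ is
\[
G=aR(k)+J(L).
\]
It is symmetric, maps $H^s_{\rm comp}$ to $H^{s+2\alpha}_{\rm loc}$ for $s\ge0$, and commutes with $L$ on $C_c^\infty(M)$. The function
\[
q(s)=\frac{s-k^2}{s^\alpha-k^{2\alpha}}=a+(s-k^2)J(s)
\]
is positive and comparable to $(1+s)^{1-\alpha}$. For $F\in L^2_{\rm comp}$ and $\phi\in C_c^\infty(M)$ we have
\begin{equation}\label{qid}
(L-k^2)GF=q(L)F,\qquad G(L-k^2)\phi=\overline G(L-k^2)\phi=q(L)\phi.
\end{equation}

\begin{lemma}\label{lem:analytic}
If $F\in L^2(K)$, then $GF$ is real analytic in $E$.
\end{lemma}

\begin{proof}
This is clear for $R(k)F$. Let $v_t=(L+t^2)^{-1}F$, so that $\|v_t\|\le t^{-2}\|F\|$. The function $e^{itx_4}v_t(x)$ is harmonic in $E\times\R$. The integral $\int_0^\infty\mu(t)e^{itx_4}v_t\,dt$ converges in $L^2(E)$, uniformly in $x_4$. It is therefore harmonic in $E\times\R$, and its restriction to $x_4=0$ is $J(L)F$.
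\end{proof}

The operator $VG$ is compact on $L^2(K)$. We always assume that $I+VG$ is invertible, which means that the Lippmann--Schwinger equation for \eqref{fhelm} is uniquely solvable. This is automatic when $V$ is small, and in Euclidean space it excludes only a discrete set of frequencies \cite{QXZ2,ZCV}. The inverse $T=(I+VG)^{-1}$ extends to $L^2_{\rm comp}(M)$ by $Tf=f-T(VGf)$. Its transpose acts on $L^2_{\rm loc}(M)$ by
\begin{equation}\label{Tprime}
T'w=w-GT(Vw),
\end{equation}
and $v=T'w$ solves $v+G(Vv)=w$. The outgoing solution operator of \eqref{fhelm} is the symmetric operator
\[
\cG=GT=T'G.
\]
By Lemma \ref{lem:analytic} and the closed graph theorem, $\cG$ is continuous from $L^2(K)$ to $C(E)$. Hence $\cG f(x)=\int_K\cG(x,y)f(y)\,dy$ for $x\in E$, and $\cG(x,\cdot)$ is bounded in $L^2(K)$ for $x\in U$.

Let $W$ be either real white noise on $K$, extended complex linearly, or circular white noise $(W^{(1)}+iW^{(2)})/\sqrt2$ with independent real white noises $W^{(1)},W^{(2)}$. The exterior field is
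\[
u(x)=\int_K\cG(x,y)\sigma(y)\,dW_y,\qquad x\in E.
\]
Put $\rho=\sigma^2$ and $\Omega=\{\sigma\ne0\}$. The It\^o isometry gives
\begin{align}
\mathbb E[u(x)\overline{u(z)}]&=\int_K\cG(x,y)\overline{\cG(z,y)}\rho(y)\,dy,\label{cov}\\
\mathbb E[u(x)u(z)]&=\int_K\cG(x,y)\cG(z,y)\rho(y)\,dy.\label{rel}
\end{align}
The first identity holds for both kinds of noise and the second for real noise. To treat them together, we let $\cG^\flat$ denote $\overline\cG$ in the case of \eqref{cov} and $\cG$ in the case of \eqref{rel}.

We call $(\alpha,k,M,g,V,\sigma)$ a \emph{model}. When two models are compared, a subscript $j=1,2$ marks the objects attached to each, while $E$ and $U$ are common. The models are \emph{equivalent} if $\alpha_1=\alpha_2$, $k_1=k_2$, and there is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$ such that
\[
\Phi|_E={\rm id},\qquad V_1=V_2\circ\Phi,\qquad \rho_1=\rho_2\circ\Phi.
\]
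Equivalent models produce exterior fields with the same law.

\subsection{Unique continuation}

The next lemma is a version of an argument in \cite{FGKU,FKU1,GU}. We need it for rough functions on noncompact manifolds, so a proof is included in the Appendix.

\begin{lemma}\label{lem:match}
Let two complete Riemannian manifolds $M_1,M_2$ have a common open subset $O$ on which their metrics agree. Let $0<\alpha<1$ and $w_j\in(1+L_j)L^2(M_j)$. If $w_1=w_2$ and $L_1^\alpha w_1=L_2^\alpha w_2$ in $O$, then $\psi(L_1)w_1=\psi(L_2)w_2$ in $O$ for every bounded Borel function $\psi$.
\end{lemma}

\begin{proposition}\label{prop:ucp}
{\rm(i)} Let two models have the same $\alpha$ and $k$. If $F_j\in L^2(K_j)$ and $G_1F_1=G_2F_2$ in $U$, then
\[
\Pi_1(\lambda)F_1=\Pi_2(\lambda)F_2\quad\text{in }E\text{ for every }\lambda>0.
\]

{\rm(ii)} Let $O\subset M$ be a nonempty open set and let $F\in L^2_{\rm comp}(M)$ vanish in $O$. If $GF=0$ in $O$, or if $\cG F=0$ in $O$, then $F=0$.
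\end{proposition}

\begin{proof}
(i) Put $w_j=q(L_j)F_j$. By \eqref{qid}, $w_1=w_2$ in $U$. Moreover,
\[
L_j^\alpha w_j=k^{2\alpha}w_j+(L_j-k^2)F_j,
\]
and the last term vanishes in $U$. Lemma \ref{lem:match}, applied with $\psi/q$, shows that $\psi(L_1)F_1=\psi(L_2)F_2$ in $U$. By \eqref{stone} and continuity in $\lambda$, the asserted identity holds in $U$. Both sides are real analytic in the connected set $E$.

(ii) Suppose that $GF=0$ in $O$. The same argument, with $M_1=M_2$, $F_2=0$ and $O$ in place of $U$, gives $\Pi(\lambda)F=0$ in $O$. Elliptic unique continuation gives $\Pi(\lambda)F=0$ in $M$ for all $\lambda>0$. Since zero is not an eigenvalue, \eqref{stone} yields $F=0$. If instead $\cG F=0$ in $O$, we apply this to $TF=F-V\cG F$.
\end{proof}

\section{Inverse problem at a single frequency}\label{ip}

We first recover the geometry, using only the fact that the sources fill an open set. The white noise structure is then used to separate the potential from the variance.

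\subsection{Determination of the geometry}

The following lemma says that no solution of the local equation, at any energy, is orthogonal to all the effective sources $Tf$ generated in an open set.

\begin{lemma}\label{lem:key}
Let $\lambda\ge0$, and let $w\in C^\infty(M)$ satisfy $Lw=\lambda^2w$. If $T'w$ vanishes in a nonempty open set $O$, or equivalently if $\langle Tf,w\rangle=0$ for all $f\in C_c^\infty(O)$, then $w=0$.
\end{lemma}

\begin{proof}
The function $v=T'w$ satisfies $v=w-G(Vv)$. It is smooth, because $G$ gains $2\alpha$ derivatives. Put $F=(L-\lambda^2)(Vv)\in C_c^\infty(M)$. Since $G$ commutes with $L$,
\[
GF=(L-\lambda^2)(w-v)=-(L-\lambda^2)v.
\]
Thus $F$ and $GF$ both vanish in $O$, and Proposition \ref{prop:ucp} gives $F=0$. Now $Vv$ is a compactly supported solution of $(L-\lambda^2)(Vv)=0$, so $Vv=0$. Hence $w=v$ vanishes in $O$, and therefore everywhere.
\end{proof}

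\begin{corollary}\label{cor:complete}
Let $O$ be a nonempty open subset of the interior of $K$.
\begin{enumerate}
\item[(i)] There is $f\in C_c^\infty(O)$ with $\int_KTf\ne0$.
\item[(ii)] There is $f\in C_c^\infty(O)$ such that $R(k)Tf$ has a nonzero far field.
\item[(iii)] Let $\lambda>0$, and suppose that $\lambda^2$ is not a Dirichlet eigenvalue of $L$ in $K$. If $\beta\in C^\infty(\Gamma)$ and $\int_\Gamma\beta\,\Pi(\lambda)Tf\,dS=0$ for all $f\in C_c^\infty(O)$, then $\beta=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Lemma \ref{lem:key} with $w=1$.

If (ii) fails, Rellich's lemma shows that $R(k)Tf$ is compactly supported for every $f\in C_c^\infty(O)$. Then $Tf=(L-k^2)R(k)Tf$ annihilates every solution of $Lw=k^2w$ in $M$, and all these solutions vanish by Lemma \ref{lem:key}. This is false for the total field generated by an incident plane wave.

For (iii), consider the single layer potentials $w_\pm=R(\pm\lambda)(\beta\,dS)\in H^1_{\rm loc}(M)$. Their difference $w$ solves $Lw=\lambda^2w$ in $M$. By symmetry of $R(\pm\lambda)$, the hypothesis says that $\langle Tf,w\rangle=0$ for all $f\in C_c^\infty(O)$. Hence $w_+=w_-$. This function is both outgoing and incoming, so its far field is zero and it vanishes in $E$. It then solves the homogeneous Dirichlet problem in $K$, and vanishes there too. Thus $\beta\,dS=(L-\lambda^2)w_+=0$.
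\end{proof}

We use the solution of the Gel'fand inverse problem by Belishev and Kurylev \cite{BK}. The version with a potential is in \cite{KKL}, and the equivalence of the various forms of the data is in \cite{KKLM}.

\begin{lemma}[\cite{BK,KKL,KKLM}]\label{lem:BK}
Let $(K_j,g_j)$ be smooth compact connected Riemannian manifolds with the same boundary $\Gamma$ and the same induced metric on it. Let $V_j\in C^\infty(K_j)$ be real. Suppose that the Dirichlet-to-Neumann maps of $L_j+V_j-z$ coincide as meromorphic functions of $z\in\mathbb C$. Then there is an isometry $\Phi:K_1\to K_2$ with $\Phi|_\Gamma={\rm id}$ and $V_1=V_2\circ\Phi$.
\end{lemma}

Such an isometry is the identity in boundary normal coordinates. In our setting it therefore extends, by the identity on $E$, to an isometry $M_1\to M_2$.

Given two models, we call $(f_1,f_2)\in L^2(K_1)\times L^2(K_2)$ a \emph{matched pair} if $\cG_1f_1=\cG_2f_2$ in $U$. The matched pairs form a complex vector space.

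\begin{proposition}\label{prop:geometry}
Suppose that, for $j=1,2$, the closure in $L^2(K_j)$ of the set of $j$-th components of matched pairs contains $C_c^\infty(O_j)$ for some nonempty open set $O_j$. Then $k_1=k_2$, $\alpha_1=\alpha_2$, and there is an isometry $M_1\to M_2$ which is the identity on $E$.
\end{proposition}

\begin{proof}
For a matched pair, put $F_j=T_jf_j\in L^2(K_j)$. By Lemma \ref{lem:analytic},
\begin{equation}\label{matchE}
a_1R_1(k_1)F_1+J_1(L_1)F_1=a_2R_2(k_2)F_2+J_2(L_2)F_2\quad\text{in }E.
\end{equation}
We shall use repeatedly that a continuous linear map on $L^2(K_j)$ which vanishes on all $j$-th components also vanishes on $C_c^\infty(O_j)$.

\emph{Step 1: the frequency.} Let $c_j$ be the far field of $a_jR_j(k_j)F_j$. Since $J_j(L_j)F_j\in L^2$, identity \eqref{matchE} gives
\[
\int_r^\infty\|c_1e^{ik_1\tau}-c_2e^{ik_2\tau}\|_{L^2(\mathbb S^2)}^2\,d\tau<\infty.
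\]
If $k_1\ne k_2$, the integrand is periodic with mean $\|c_1\|^2+\|c_2\|^2$. Then $c_1=0$ for every matched pair, contrary to Corollary \ref{cor:complete}(ii). Hence $k_1=k_2$, and consequently $c_1=c_2$. By Rellich's lemma and \eqref{matchE},
\begin{equation}\label{matchJ}
J_1(L_1)F_1=J_2(L_2)F_2\quad\text{in }E.
\end{equation}

\emph{Step 2: the order.} Omit the index $j$ for a moment and let $v_t=(L+t^2)^{-1}F$. The spherical mean of $v_t$ is a square integrable radial solution of $\Delta v=t^2v$ in $E$. On $|x|=\tau$ it therefore equals
\[
m(t)\frac{e^{-t(\tau-r)}}{4\pi\tau}
\]
for some number $m(t)$. Integrating $(L+t^2)v_t=F$ over $K$ gives
\[
(1+tr)\,m(t)=\int_KF-\int_Kt^2v_t.
\]
We have $\|t^2v_t\|\le\|F\|$, and $t^2v_t\to0$ in $L^2$ as $t\downarrow0$ because zero is not an eigenvalue. Thus $m$ is bounded and continuous, and $m(t)\to\int_KF$ as $t\downarrow0$.

Taking spherical means in \eqref{matchJ} shows that $\mu_1m_1$ and $\mu_2m_2$ have the same Laplace transform. Hence $\mu_1m_1=\mu_2m_2$. By Corollary \ref{cor:complete}(i), we may choose the pair so that $\int F_1\ne0$. Then $\mu_1(t)\le C\mu_2(t)$ for small $t$, and \eqref{mu} gives $\alpha_1\ge\alpha_2$. Exchanging the models gives $\alpha_1=\alpha_2$.

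\emph{Step 3: the manifold.} Let $\Lambda_j(z)$ be the Dirichlet-to-Neumann map of $L_j-z$ in $K_j$. Take $\lambda>0$ with $\lambda^2$ outside both Dirichlet spectra. The functions $\Pi_j(\lambda)F_j$ solve $(L_j-\lambda^2)w=0$ in $M_j$, and they coincide in $E$ by Proposition \ref{prop:ucp}(i). They have the same Cauchy data on $\Gamma$, so
\[
\bigl(\Lambda_1(\lambda^2)-\Lambda_2(\lambda^2)\bigr)\bigl(\Pi_1(\lambda)T_1f_1|_\Gamma\bigr)=0.
\]
Let $\varphi\in C^\infty(\Gamma)$ and $\beta=(\Lambda_1(\lambda^2)-\Lambda_2(\lambda^2))\varphi$. Since the maps $\Lambda_j$ are symmetric, $\int_\Gamma\beta\,\Pi_1(\lambda)T_1f_1\,dS=0$ for every matched pair, and hence for every $f_1\in C_c^\infty(O_1)$. Corollary \ref{cor:complete}(iii) gives $\beta=0$. Thus the meromorphic functions $\Lambda_1$ and $\Lambda_2$ coincide. Lemma \ref{lem:BK}, with zero potentials, completes the proof.
\end{proof}

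\subsection{Uniqueness from the correlation data}

Suppose now that two models have the same $\alpha,k,M,g$, and put $h=V_2-V_1$. By Proposition \ref{prop:ucp}(ii), a pair is matched if and only if $T_1f_1=T_2f_2$. Since $(I+V_2G)T_1=I+h\cG_1$, this condition reads
\begin{equation}\label{transfer}
f_2=(I+h\cG_1)f_1.
\end{equation}
We introduce the compact operator
\begin{equation}\label{Z}
Z=(I+h\cG_1)\rho_1(I+\cG_1^\flat h)-\rho_1
=h\cG_1\rho_1+\rho_1\cG_1^\flat h+h\cG_1\rho_1\cG_1^\flat h
\end{equation}
on $L^2(K)$. The next lemma detects a difference of the potentials inside the source region and is proved in the Appendix. The lemma after it deals with the complement of that region.

\begin{lemma}\label{lem:singular}
If $h\rho_1\not\equiv0$, there is $c>0$ such that the singular values of $Z$ satisfy $s_N(Z)\ge cN^{-2\alpha/3}$ for all large $N$. In particular $Z\ne0$, and $Z$ is not Hilbert--Schmidt if $\alpha\le3/4$.
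\end{lemma}

\begin{lemma}\label{lem:outside}
Suppose that $h\rho_1=h\rho_2=0$ and that there is a matched pair with $f_j\in\sigma_jL^2(K)$ and $f_1\ne0$. Then $h=0$.
\end{lemma}

\begin{proof}
In the open set $O=\{h\ne0\}$ we have $f_1=f_2=0$. By \eqref{transfer}, $\cG_1f_1=0$ in $O$. Since $f_1\ne0$, Proposition \ref{prop:ucp}(ii) shows that $O$ is empty.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(\alpha_j,k_j,M_j,g_j,V_j,\sigma_j)$, $j=1,2$, be two models, and let $U\Subset E$ be a nonempty open set. Suppose that their correlations \eqref{cov} coincide on $U\times U$, or that the noise is real and their correlations \eqref{rel} coincide on $U\times U$. Then $\alpha_1=\alpha_2$, $k_1=k_2$, and there is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$ such that
\[
\Phi|_E={\rm id},\qquad V_1=V_2\circ\Phi,\qquad\sigma_1^2=\sigma_2^2\circ\Phi.
\]
\end{theorem}

\begin{proof}
Integrating the correlations against $\eta(z)$, where $\eta\in C_c^\infty(U)$, shows that
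\begin{equation}\label{pairs}
(f_1,f_2)=(\rho_1\cG_1^\flat\eta,\ \rho_2\cG_2^\flat\eta)
\end{equation}
is a matched pair. The functions $\cG_j^\flat\eta|_{K_j}$ are dense in $L^2(K_j)$. Indeed, if $f\in L^2(K_j)$ annihilates them, then $\cG_j^\flat f=0$ in $U$, and $f=0$ by Proposition \ref{prop:ucp}(ii) or its complex conjugate. The closure of the $j$-th components therefore contains $\rho_jL^2(K_j)\supset C_c^\infty(\Omega_j)$. By Proposition \ref{prop:geometry}, we may assume that the two models have the same $\alpha,k,M,g$.

We insert \eqref{pairs} into \eqref{transfer} and use the resolvent identity $\cG_1^\flat=(I+\cG_1^\flat h)\cG_2^\flat$. This gives
\[
\rho_2\cG_2^\flat\eta=(\rho_1+Z)\cG_2^\flat\eta\quad\text{in }K.
\]
By density, $Z$ is multiplication by $\rho_2-\rho_1$. A compact multiplication operator on $L^2(K)$ is zero, so $\rho_1=\rho_2$ and $Z=0$. Lemma \ref{lem:singular} gives $h\rho_1=0$, and Lemma \ref{lem:outside} gives $h=0$.
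\end{proof}

\begin{remark}
Whiteness of the noise is needed only to find $V$ and $\sigma^2$. Let the sources have arbitrary bounded covariance operators $Q_j$ on $L^2(K_j)$, and suppose that the closure of the range of $Q_j$ contains $C_c^\infty(O_j)$ for some nonempty open set $O_j$. If the covariances of the fields agree on $U\times U$, the pairs $(Q_1\overline{\cG_1}\eta,Q_2\overline{\cG_2}\eta)$ are matched. Proposition \ref{prop:geometry} then still determines $\alpha$, $k$ and $(M,g)$.
\end{remark}

\begin{remark}\label{rem:local}
Theorem \ref{thm:main} fails for $\alpha=1$. Let $c>0$ be smooth, with $c-1$ supported in the interior of $K$, and put
\[
\widetilde g=c^4g,\qquad \widetilde V=k^2+c^{-4}\bigl(V-k^2-c^{-1}\Delta_gc\bigr),\qquad\widetilde\sigma=c^{-2}\sigma.
\]
The Green function becomes $c(x)^{-1}\cG(x,y)c(y)^{-1}$ and the volume is multiplied by $c^6$. Both exterior correlations are therefore unchanged.
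\end{remark}

\subsection{A single realization}

Let $\mathcal N=L^2(\Omega;\R)$ for real noise and $\mathcal N=L^2(\Omega;\mathbb C)$ for circular noise. The operator
\[
\mathcal B:\mathcal N\to L^2(U;\mathbb C),\qquad \mathcal Bb=\cG(\sigma b)|_U,
\]
is Hilbert--Schmidt, and it is injective by Proposition \ref{prop:ucp}(ii). Regard both spaces as real Hilbert spaces. The law $\mathbb P$ of $u|_U$ is the centered Gaussian measure with covariance $\mathcal B\mathcal B^*$ for real noise and $\frac12\mathcal B\mathcal B^*$ for circular noise.

By the Feldman--H\'ajek theorem \cite[Theorem 2.25]{DPZ}, two such laws $\mathbb P_1,\mathbb P_2$ are either mutually singular or mutually absolutely continuous. The second case occurs if and only if there is a bounded invertible real-linear operator $X:\mathcal N_1\to\mathcal N_2$ such that
\begin{equation}\label{FH}
\mathcal B_1=\mathcal B_2X,\qquad XX^*-I\text{ is Hilbert--Schmidt}.
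\end{equation}
Mutual singularity means that one realization decides between the two models with probability one.

\begin{theorem}\label{thm:single}
Consider two inequivalent models driven by the same kind of noise.
\begin{enumerate}
\item[(i)] If the noise is real, then $\mathbb P_1$ and $\mathbb P_2$ are mutually singular.
\item[(ii)] If the noise is circular, they are mutually singular unless $\alpha_1=\alpha_2>3/4$ and, up to equivalence, the models differ only in the potential.
\item[(iii)] Conversely, let the noise be circular and $\alpha>3/4$. If the models differ only in the potential and $|V_1-V_2|\le C|\sigma|$, then $\mathbb P_1$ and $\mathbb P_2$ are mutually absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the laws are not mutually singular, and let $X$ be as in \eqref{FH}. For circular noise, $X=\mathcal B_2^{-1}\mathcal B_1$ is complex linear. For real noise we extend $X$ complex linearly. In both cases $(\sigma_1b,\sigma_2Xb)$ is matched for every $b\in L^2(\Omega_1;\mathbb C)$. Since $X$ is onto, Proposition \ref{prop:geometry} applies, and we may assume that $\alpha,k,M,g$ are common. By \eqref{transfer},
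\begin{equation}\label{sigmaX}
\sigma_2X=(I+h\cG_1)\sigma_1
\end{equation}
as operators from $L^2(\Omega_1)$ to $L^2(K)$. Multiplying each side on the right by its adjoint gives
\[
\rho_2+\sigma_2(XX^*-I)\sigma_2=\rho_1+Z,
\]
where $Z$ is defined with $\cG_1^\flat=\overline{\cG_1}$. As before, compactness gives $\rho_1=\rho_2$. Hence $Z$ is Hilbert--Schmidt. If $\alpha\le3/4$, Lemmas \ref{lem:singular} and \ref{lem:outside} give $h=0$, so the models are equivalent. This proves (ii).

For real noise, $X$ maps real functions to real functions. Taking imaginary parts in \eqref{sigmaX} shows that $(\cG_1-\overline{\cG_1})f$ vanishes in $\{h\ne0\}$ for all $f\in C_c^\infty(\Omega_1)$. On the other hand,
\[
\cG_1-\overline{\cG_1}=GT_1-\overline{T_1'}\,\overline G
=\overline{T_1'}\,(G-\overline G)\,T_1=a\,\overline{T_1'}\,\Pi(k)T_1.
\]
If $h\not\equiv0$, the complex conjugate of Lemma \ref{lem:key} gives $\Pi(k)T_1f=0$ for all these $f$. Then $R(k)T_1f$ is both outgoing and incoming, so its far field vanishes. This contradicts Corollary \ref{cor:complete}(ii) and proves (i).

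For (iii), put $X=I+(h/\sigma)\cG_1\sigma$ on $L^2(\Omega)$. Since $h=0$ outside $\Omega$, identity \eqref{sigmaX} holds, and so $\mathcal B_1=\mathcal B_2X$. Since $2\alpha>3/2$, the operator $\cG_1$ is bounded from $L^2(K)$ to $C(K)$. Thus $X-I$ is Hilbert--Schmidt. Finally, $X$ is injective because $\mathcal B_1$ is, and is therefore invertible. This verifies \eqref{FH}.
\end{proof}

\begin{remark}
Theorem \ref{thm:single} compares two models, and hence any countable family of models. It does not assert that one estimator recovers every smooth metric from a single realization.
\end{remark}

\section{Inverse problem for the attenuated equation}\label{sec:damped}

We turn to \eqref{ahelm}, which is the frequency-domain form of the damped wave equation $n\partial_t^2u+\gamma\partial_tu+Lu+Vu=f$. In this section $V,n,\gamma\in L^\infty(M)$ are nonnegative, and
\[
V=0,\qquad n=1,\qquad\gamma=\gamma_0\quad\text{in }E,
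\]
where $\gamma_0>0$ is a known constant which may be arbitrarily small. Put
\[
P(k)=L+V-k^2n-ik\gamma.
\]
For real $k\ne0$, the operator $P(k):H^2(M)\to L^2(M)$ is a compact perturbation of the invertible operator $L-k^2-ik\gamma_0$. If $P(k)v=0$, then $\int\gamma|v|^2=0$. Thus $v$ vanishes in $E$, and everywhere by unique continuation. It follows that $P(k)^{-1}$ exists and is real analytic in $k\ne0$.

Let $\mathcal I\subset(0,\infty)$ be a nonempty open interval. For $k\in\mathcal I$, we assume that the covariance operator of the source is $p(k)Q(k)$. Here $p$ is an arbitrary positive function on $\mathcal I$, and $Q(k)$, $k\in\R$, are bounded nonnegative operators on $L^2(K)$ such that
\begin{enumerate}
\item[(Q1)] $Q$ is real analytic on $\R$ in the operator norm, and $Q(-k)=\overline{Q(k)}$;
\item[(Q2)] every function in the kernel of $Q(0)$ vanishes in some nonempty open subset of $K$.
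\end{enumerate}
Condition (Q1) holds for the spectral density of every real stationary source whose covariance decays exponentially in the time lag. It also holds when $Q$ is real and independent of $k$. In particular, the usual model of ambient noise \cite{GP}, in which $Q$ is multiplication by $\sigma^2$ and $p$ is the power spectrum, satisfies both conditions for every continuous $\sigma\not\equiv0$. The correlation $\mathbb E[u(x,k)\overline{u(z,k)}]$ is the kernel of
\begin{equation}\label{dampeddata}
p(k)P(k)^{-1}Q(k)P(-k)^{-1}.
\end{equation}

Since $V\ge0$, the Dirichlet problem for $P(k)$ in $K$ is well posed for all small complex $k$. Let $H(k):H^{1/2}(\Gamma)\to L^2(K)$ be its solution operator, and let $\Lambda(k):H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ be its Dirichlet-to-Neumann map. Both are holomorphic near zero and meromorphic in $\mathbb C$, and $\Lambda(k)$ is symmetric.

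We also need the exterior map $\Lambda_e(\lambda)$, which sends the trace of an outgoing solution of $(\Delta+\lambda^2)v=0$ in $E$ to $-\partial_{|x|}v|_\Gamma$. On spherical harmonics of degree $\ell$ it acts by $-\lambda h_\ell'(\lambda r)/h_\ell(\lambda r)$, where $h_\ell$ is the spherical Hankel function of the first kind. Its sum with the Dirichlet-to-Neumann map of the Euclidean ball is the inverse of the single layer operator with kernel $e^{i\lambda|x-y|}/(4\pi|x-y|)$. Hence $\Lambda_e(\lambda):H^{1/2}\to H^{-1/2}$ is holomorphic near $\lambda=0$. The eigenvalues of $\Lambda_e(0)$ are $(\ell+1)/r$, so this operator is coercive. For $\lambda>0$, the Wronskian identity shows that
\begin{equation}\label{N}
N(\lambda):=\Lambda_e(\lambda)-\Lambda_e(-\lambda)
\quad\text{has the eigenvalues}\quad\frac{-2i}{\lambda r^2|h_\ell(\lambda r)|^2}.
\end{equation}
They are nonzero and tend to zero. Thus $N(\lambda):H^{1/2}\to H^{-1/2}$ is compact and has dense range.

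\begin{theorem}\label{thm:damped}
Consider two media $(M_j,g_j,V_j,n_j,\gamma_j)$ and two sources $(p_j,Q_j)$ as above. If their correlations \eqref{dampeddata} coincide on $U\times U$ for all $k\in\mathcal I$, then $\Lambda_1(k)=\Lambda_2(k)$ as meromorphic functions of $k$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to the boundary.} Let $A_j(k)f=P_j(k)^{-1}f|_\Gamma$ for $f\in L^2(K_j)$, and put
\[
\mathcal C_j(k)=A_j(k)Q_j(k)A_j(-k)',\qquad c_j(k)=\langle\mathcal C_j(k)1,1\rangle,
\]
where $1$ is the constant function on $\Gamma$. The kernel of \eqref{dampeddata} is real analytic in each variable in $E$, so the data coincide on $E\times E$. Taking traces in both variables gives $p_1\mathcal C_1=p_2\mathcal C_2$ on $\mathcal I$. Then $p_1c_1=p_2c_2$, and we can eliminate the power spectra:
\begin{equation}\label{proj}
c_2(k)\,\mathcal C_1(k)=c_1(k)\,\mathcal C_2(k).
\end{equation}
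By (Q1), this identity extends to all $k>0$ by analyticity, and to all $k<0$ by complex conjugation.

Let $\lambda(k)$ be the square root of $k^2+ik\gamma_0$ with positive imaginary part. The operator
\[
B_j(k,\lambda)=\Lambda_j(k)+\Lambda_e(\lambda)
\]
is coercive at $(0,0)$, and hence invertible near this point. For small real $k\ne0$, Green's formula in $K_j$ gives $B_j(k,\lambda(k))A_j(k)=H_j(k)'$. Therefore $\mathcal C_j(k)=C_j(k,\lambda(k),\lambda(-k))$, where
\begin{equation}\label{Cfactor}
C_j(k,\lambda,\nu)=B_j(k,\lambda)^{-1}H_j(k)'Q_j(k)H_j(-k)B_j(-k,\nu)^{-1}.
\end{equation}
This is a holomorphic function near $0\in\mathbb C^3$, with values in the bounded operators from $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$.

Let $0\ne\beta\in H^{-1/2}(\Gamma)$. Then $v=H_j(0)B_j(0,0)^{-1}\beta$ is a nonzero solution of $(L_j+V_j)v=0$ in $K_j$. By unique continuation and (Q2),
\begin{equation}\label{positive}
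\langle C_j(0,0,0)\beta,\overline\beta\rangle=(Q_j(0)v,v)>0.
\end{equation}
In particular, $C_j(0,0,0)$ has dense range.

\emph{Step 2: the two sides of the cut.} In a small disc about zero, $k^2+ik\gamma_0$ belongs to $[0,\infty)$ only when $k\in-i[0,\infty)$. Thus $\lambda(k)$ and $\lambda(-k)$ are holomorphic in each of the half-discs $\pm\Re k>0$, and \eqref{proj} extends from the real axis to both half-discs. Let $t>0$ be small. As $k$ tends to $-it^2$ from the side $\pm\Re k>0$, we have $\lambda(k)\to\pm\lambda_t$ and $\lambda(-k)\to\nu_t$, where
\[
\lambda_t=t\sqrt{\gamma_0-t^2},\qquad\nu_t=it\sqrt{\gamma_0+t^2}.
\]
Only the first limit depends on the side. Define
\[
B_j^\pm(t)=B_j(-it^2,\pm\lambda_t),\qquad C_j^\pm(t)=C_j(-it^2,\pm\lambda_t,\nu_t).
\]
These functions are holomorphic near $t=0$. Passing to the two limits in \eqref{proj}, we obtain
\begin{equation}\label{kappa}
C_1^\pm=\kappa_\pm C_2^\pm,\qquad
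\kappa_\pm=\frac{\langle C_1^\pm1,1\rangle}{\langle C_2^\pm1,1\rangle}.
\end{equation}
By \eqref{positive}, the scalar functions $\kappa_\pm$ are holomorphic and nonzero near $t=0$.

\emph{Step 3: elimination of the source.} Formula \eqref{Cfactor} shows that $B_j^+C_j^+=B_j^-C_j^-$. Hence
\[
C_j^-=S_jC_j^+,\qquad S_j(t)=(B_j^-)^{-1}B_j^+=I+(B_j^-)^{-1}N(\lambda_t).
\]
The operator $S_j$ does not involve the source. With $\theta=\kappa_-/\kappa_+$, identity \eqref{kappa} gives
\[
(S_1-\theta S_2)\,C_1^+=0.
\]
If the holomorphic function $S_1-\theta S_2$ were not identically zero, its first nonzero Taylor coefficient would vanish on the dense range of $C_1^+(0)$, which is impossible. Thus $S_1=\theta S_2$.

Fix a small $t>0$. By \eqref{N}, both $S_j-I$ are compact, so $\theta(t)=1$. Since $N(\lambda_t)$ has dense range, it follows that $B_1^-(t)=B_2^-(t)$. Therefore $\Lambda_1(-it^2)=\Lambda_2(-it^2)$, and analytic continuation completes the proof.
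\end{proof}

\begin{corollary}\label{cor:damped}
Assume the hypotheses of Theorem \ref{thm:damped}.
\begin{enumerate}
\item[(i)] If $n_j\equiv1$, $\gamma_j\equiv\gamma_0$ and $V_j$ is smooth, there is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$ with $\Phi|_E={\rm id}$ and $V_1=V_2\circ\Phi$.
\item[(ii)] If both manifolds are the Euclidean space, then $V_1=V_2$, $n_1=n_2$ and $\gamma_1=\gamma_2$. If, in addition, $Q_j(k)$ is multiplication by $\sigma_j^2\in L^\infty(K)$ for all $k$, then $\sigma_1^2$ is a constant multiple of $\sigma_2^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma \ref{lem:BK} with $z=k^2+ik\gamma_0$.

For (ii), we use the following consequence of the construction of Sylvester and Uhlmann \cite{NSU,SU}: for $q_1,q_2\in L^\infty(K;\mathbb C)$, the products $v_1v_2$ of $H^1$ solutions of $(-\Delta+q_j)v_j=0$ span a dense subspace of $L^1(K)$. Take $q_j=V_j-k^2n_j-ik\gamma_j$ with $k$ small. Green's formula and Theorem \ref{thm:damped} give $\int_K(q_1-q_2)v_1v_2=0$. Hence $q_1=q_2$ for all small $k$, which determines the three coefficients. For small $k>0$, formulas \eqref{proj} and \eqref{Cfactor} now give
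\[
H(k)'\bigl(c_2(k)\sigma_1^2-c_1(k)\sigma_2^2\bigr)H(-k)=0,
\]
and $c_j(k)\ne0$ by \eqref{positive}. The same density result finishes the proof.
\end{proof}

The constant in (ii) cannot be found, since it can be absorbed into $p$. We finally show that attenuation cannot be dispensed with for this class of sources.

\begin{proposition}\label{prop:sharp}
Let $V_j\equiv0$, $n_j\equiv1$ and $\gamma_j\equiv0$, and replace $P_j(k)^{-1}$ by the outgoing resolvent $R_j(k)$. For any two manifolds $(M_j,g_j)$ there are families $Q_j$ satisfying {\rm(Q1)} and {\rm(Q2)} whose correlations, with $p_j=1$, coincide on $E\times E$ at every frequency.
\end{proposition}

\begin{proof}
The resolvents are real analytic also at $k=0$, because now $\lambda(k)=k$ and $B_j(k,k)$ is invertible near zero. Choose a smooth function $\chi$ which equals one near $\overline E$ and is supported in a Euclidean region common to $M_1$ and $M_2$. For $f\in L^2(K_j)$ put
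\[
Y_j(k)f=(-\Delta-k^2)\bigl(\chi R_j(k)f\bigr).
\]
This function is supported in a common collar of $\Gamma$ inside $K_j$, so we may regard it as an element of $L^2(K_{3-j})$. Uniqueness of outgoing solutions gives $R_{3-j}Y_j=\chi R_j$. The families
\[
Q_1(k)=I+Y_2(k)Y_2(-k)',\qquad Q_2(k)=I+Y_1(k)Y_1(-k)'
\]
are strictly positive and satisfy (Q1). In $E\times E$, both correlations equal the kernel of $R_1(k)\mathbf1_{K_1}R_1(-k)+R_2(k)\mathbf1_{K_2}R_2(-k)$.
\end{proof}

\section{Conclusion}

Exterior correlations determine an anisotropic medium even when the random source is unknown and hidden inside it. For the fractional Helmholtz equation, one frequency determines the geometry, the potential, the variance and the order, and $\alpha=3/4$ is the exact threshold for distinguishing any two potentials from one realization of circular noise. For the classical equation, any frequency interval suffices if the background is attenuating. In both cases the proof extracts solutions of the homogeneous equation from the data, so no equipartition hypothesis is needed. These are uniqueness results, and their proofs rely on analytic continuation. Quantitative stability for the simultaneous recovery remains open.

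\appendix
\section{Proofs of Lemma \ref{lem:match} and Lemma \ref{lem:singular}}

\subsection{Proof of Lemma \ref{lem:match}}

Fix $\eta\in C_c^\infty(O)$ and define a complex measure on $[0,\infty)$ by
\[
\omega(D)=\langle w_1,\mathbf1_D(L_1)\eta\rangle-\langle w_2,\mathbf1_D(L_2)\eta\rangle.
\]
We must show that $\omega=0$. All moments of $|\omega|$ are finite, because $\eta$ lies in the domain of every power of $L_j$. Testing the hypotheses against $L^m\eta\in C_c^\infty(O)$ gives
\begin{equation}\label{moments}
\int s^m\,d\omega(s)=\int s^{m+\alpha}\,d\omega(s)=0,\qquad m=0,1,2,\dots.
\end{equation}
By finite speed of propagation there is $d>0$ such that, for $|\tau|<d$, the function $\cos(\tau\sqrt{L_j})L^m\eta$ belongs to $C_c^\infty(O)$ and does not depend on $j$. Hence $\int s^m\cos(\tau\sqrt s)\,d\omega=0$ for $|\tau|<d$.

Put $\varphi(t)=\int e^{-ts}\,d\omega(s)$. The identity
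\[
e^{-ts}=\frac1{\sqrt{4\pi t}}\int_\R e^{-\tau^2/(4t)}\cos(\tau\sqrt s)\,d\tau
\]
shows that $|\varphi^{(m)}(t)|\le C_me^{-d^2/(8t)}$ for all $t>0$. We now insert
\[
s^\alpha=-\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(e^{-ts}-1)\,t^{-1-\alpha}\,dt
\]
into \eqref{moments}, where $\Gamma(\cdot)$ is the gamma function. This gives $\int_0^\infty\varphi^{(m)}(t)t^{-1-\alpha}\,dt=0$. We integrate by parts $m$ times, with no boundary terms, and substitute $y=1/t$:
\[
\int_0^\infty y^m\,\varphi(1/y)\,y^{\alpha-1}\,dy=0,\qquad m=0,1,2,\dots.
\]
The function $\varphi(1/y)y^{\alpha-1}$ is integrable near zero and decays exponentially. Its Fourier transform is holomorphic in a strip and vanishes to infinite order at the origin. Thus $\varphi=0$, and uniqueness for the Laplace transform gives $\omega=0$.

\subsection{Proof of Lemma \ref{lem:singular}}

We omit the index $1$. Choose $x_0$ with $(h\rho)(x_0)\ne0$ and fix coordinates near $x_0$. Let $O$ be the coordinate ball of a small radius $\delta$ about $x_0$, so that $h$ and $\rho$ do not vanish on $\overline O$. With $b=\rho/h$, consider the operator
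\[
Z_0=\mathbf1_Oh^{-1}Zh^{-1}\mathbf1_O
=\mathbf1_O\bigl(\cG b+b\cG^\flat+\cG\rho\,\cG^\flat\bigr)\mathbf1_O.
\]
Since $s_N(Z_0)\le Cs_N(Z)$, it suffices to bound the singular values of $Z_0$ from below.

Fix $0\ne\phi_0\in C_c^\infty((0,1)^3)$. Let $\mathcal X_\varepsilon$ be the span of those functions $\phi_0(x/\varepsilon-\mathbf n)$, $\mathbf n\in\mathbb Z^3$, which are supported in $O$. Its dimension is at least $c_\delta\varepsilon^{-3}$ for small $\varepsilon$. The supports are disjoint, so scaling shows that every $\phi\in\mathcal X_\varepsilon$ with $\|\phi\|=1$ satisfies
\[
(L\phi,\phi)\ge c\varepsilon^{-2},\qquad\|(1+L)\phi\|\le C\varepsilon^{-2},
\]
with constants independent of $\delta$ and $\varepsilon$. Put $f=(L-k^2)\phi$ and $v=q(L)\phi$. We have
\[
q(s)\le C(1+s)^{1-\alpha},\qquad q(s)(s-k^2)\ge c(1+s)^{2-\alpha}-C.
\]
Jensen's inequality for the spectral measure of $\phi$ therefore gives, for small $\varepsilon$,
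\begin{equation}\label{scales}
\|f\|\le C\varepsilon^{-2},\qquad\|v\|\le C\varepsilon^{2\alpha-2},\qquad(v,f)\ge c\varepsilon^{2\alpha-4}.
\end{equation}

By \eqref{qid}, $\cG f=T'v$ and $\overline\cG f=\overline{T'}v$. For $\eta\in C_c^\infty(M)$ we have $|\langle v,\eta\rangle|\le\|q(L)\eta\|$. Thus $\varepsilon^{2-2\alpha}v$ tends weakly to zero as $\varepsilon\to0$, for any choice of the unit vectors $\phi$. By \eqref{Tprime}, $T'-I$ is compact on $L^2(K)$. Consequently,
\[
\|\cG f-v\|_{L^2(K)}+\|\overline\cG f-v\|_{L^2(K)}=o(\varepsilon^{2\alpha-2}),
\]
uniformly in $\phi$. Using $\cG^*=\overline\cG$ and \eqref{scales}, we find
\begin{align*}
(Z_0f,f)&=(bf,\overline\cG f)+(\cG^\flat f,bf)+(\rho\,\cG^\flat f,\overline\cG f)\\
&=2\Re(bf,v)+o(\varepsilon^{2\alpha-4})+O(\varepsilon^{4\alpha-4})\\
&=2b(x_0)(v,f)+O(\delta\varepsilon^{2\alpha-4})+o(\varepsilon^{2\alpha-4}).
\end{align*}
Since $b(x_0)\ne0$, we may fix $\delta$ so small that, for all small $\varepsilon$,
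\[
|(Z_0f,f)|\ge c\varepsilon^{2\alpha-4}\ge c'\varepsilon^{2\alpha}\|f\|^2.
\]
The map $\phi\mapsto f$ is injective by \eqref{scales}. Hence $\|Z_0f\|\ge c'\varepsilon^{2\alpha}\|f\|$ on a space of dimension at least $c_\delta\varepsilon^{-3}$. The min-max principle, with $\varepsilon=(c_\delta/N)^{1/3}$, gives $s_N(Z_0)\ge cN^{-2\alpha/3}$ for large $N$. Finally, $\sum_NN^{-4\alpha/3}$ diverges when $\alpha\le3/4$.

\end{document}
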